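# A short proof of the classification of partially hyperbolic diffeomorphisms on 3-manifolds with solvable fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the Hammerlindl–Potrie classification, covering tori, nilmanifolds and Sol manifolds. We order the universal cover by paths positively transverse to the center-stable bundle, and obtain the center-stable foliation as the level sets of a monotone function. No classification of foliations or of expansive homeomorphisms is needed.

## 1. Introduction

A $C^1$ diffeomorphism $f$ of a closed connected 3-manifold is *partially hyperbolic* if there are a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ into line bundles and an $n\ge1$ such that, at every point,
$$\|Df^n|_{E^s}\|<\|Df^n|_{E^c}\|<\|Df^n|_{E^u}\|,\qquad \|Df^n|_{E^s}\|<1<\|Df^n|_{E^u}\|.$$
It is *dynamically coherent* if there are invariant foliations tangent to $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. Their intersection is the center foliation. Two coherent diffeomorphisms $f,F$ are *leaf conjugate* if some homeomorphism $h$ maps each center leaf $W$ of $f$ onto a center leaf of $F$, with $h(fW)=F(hW)$.

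**Theorem** (Hammerlindl–Potrie [HP2, Main Theorem]). *Let $f$ be a partially hyperbolic diffeomorphism of a closed 3-manifold with virtually solvable fundamental group. Suppose that no embedded periodic torus is tangent to $E^{cs}$ or $E^{cu}$. Then a lift of an iterate of $f$ to a finite cover is dynamically coherent and leaf conjugate to one of the following:*

1. *a linear Anosov diffeomorphism of $\mathbb T^3$;*
2. *a skew product, on a circle bundle, over a linear Anosov automorphism of $\mathbb T^2$;*
3. *the time-one map of a suspension Anosov flow.*

### Previous work

The known proof builds on Brin, Burago and Ivanov [BBI, BI] and is spread over five papers. The torus is treated in [H1, Po, HP1], the other nilmanifolds in [H2, HP1], and Sol manifolds in [HP2].

That proof takes the invariant branching foliations of [BI] and compares them with algebraic foliations. The comparison rests on a $C^0$ version [HP1] of Plante's classification [Pl] of foliations of torus bundles. Branching is then excluded, and a leaf conjugacy is built, separately in each geometry. On $\mathbb T^3$ this uses quasi-isometry of the strong foliations. On Sol manifolds it uses Lewowicz's classification of expansive surface homeomorphisms. The survey [HP3] follows the same route, and later work such as [BFFP] quotes the result. I know of no other proof.

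### What is new

The theorem is not new; the proof is. It uses none of the results of those five papers, and in particular it does not assume the nilpotent case. Write $x\prec y$ if a path positively transverse to $E^{cs}$ runs from $x$ to $y$. There are four steps.

- A pigeonhole argument shows that, in the absence of periodic tori, such paths join any two points of the manifold (§3).
- The homotopy classes of positive loops form a semigroup without identity. On a suitable nilpotent subgroup, this semigroup lies in a half-space (§4). This observation replaces the classification of foliations.
- The linear function defining the half-space can be corrected to a continuous, strictly monotone function $H$ (§§5–6). Its level sets are the center-stable leaves, so there is no branching to exclude.
- The function $H$ and its analogue for $f^{-1}$ are global coordinates on the space of center leaves. One averaging formula then gives the leaf conjugacy in all cases (§7).

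Several ideas are borrowed. Sets reachable by transversals and cones of transverse cycles go back to Novikov [N] and Sullivan [Su]; Gan and Shi [GS] use positive transversals to $E^s\oplus E^u$. Comparing length with volume is due to Brin, Burago and Ivanov. The limit in §6 is Franks' semiconjugacy [Fra]. The averaging is Fuller's [Fu], and averaging is also used in [H1, HP2]. Further credits appear below.

### Results quoted

Apart from textbook material, the proof uses four results.

**(Q1)** [HPS] The bundles $E^s$ and $E^u$ are uniquely integrable. None of their leaves is a circle.

**(Q2)** [BI, N] If the three bundles have invariant orientations, then no null-homotopic closed curve is transverse to $E^{cs}$, or to $E^{cu}$. Indeed, Burago and Ivanov approximate these plane fields uniformly by tangent planes of Reebless foliations, and Novikov's theorem applies; see also [Pa, §2].

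**(Q3)** [Pa, Corollary 1.11] A closed 3-manifold with virtually solvable fundamental group that carries a partially hyperbolic diffeomorphism is finitely covered by a torus bundle over the circle.

**(Q4)** (Kneser; see [HH]) A foliation of a closed connected surface without circle leaves is the suspension of a circle homeomorphism without periodic points. In particular the surface is a torus.

The deep input is (Q2), whose proof uses branching foliations. Both (Q2) and (Q3) are also inputs of the earlier proof.

## 2. Set-up

### Normalization

Call the given diffeomorphism $f_0:M_0\to M_0$. Some iterate of it lifts to any given finite cover, because $\pi_1M_0$ has finitely many subgroups of each index. By (Q3), we can choose a finite cover $M$ on which the three bundles are oriented, and which is a torus bundle whose monodromy is unipotent or hyperbolic with positive eigenvalues. Write $M=G\backslash X$, with $X\cong\mathbb R^3$ the universal cover. There are two cases.

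- **(Nil)** $X$ is the group $\mathbb R^3$ or the Heisenberg group, and $G$ is a lattice acting on the left. Put $N=G$.
- **(Sol)** $X=\mathbb R^2\times\mathbb R$, and $G$ is generated by the translation group $N=\mathbb Z^2$ and by $\tau(v,t)=(A^{-1}v,t+1)$. Here $A\in SL_2(\mathbb Z)$ is hyperbolic with positive eigenvalues. Each $g\in G$ shifts $t$ by an integer $t(g)$.

Fix a $G$-invariant metric on $X$, left-invariant in case (Nil). Let $f$ be a lift to $M$ of an iterate of $f_0$, chosen so that $f$ preserves the three orientations, $Df$ expands $E^u$ by at least $3$, and $Df^{-1}$ expands $E^s$ by at least $3$. We also write $f$ for a lift to $X$ and for the maps it induces on intermediate covers. Put $f_*(g)=fgf^{-1}$.

*In case (Sol) we may assume that $f$ commutes with $G$.* Indeed, $f_*$ preserves $N$, the set of elements of finite order in the abelianization. After squaring, $f_*(\tau)\in N\tau$, so $f_*|_N$ commutes with $A$. The centralizer of $A$ in $GL_2(\mathbb Z)$ is a discrete group of matrices of determinant $\pm1$, diagonal in the eigenbasis of $A$. It therefore contains $\langle A\rangle$ with finite index.

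So after iterating and changing the lift, $f_*|_N$ is the identity and $f_*(\tau)=v\tau$ with $v\in N$. Choose $m\ge1$ and $w\in N$ with $mv=w-A^{-1}w$. Then $f_*^m$ is conjugation by $w$, and we replace $f$ by $w^{-1}f^m$. In particular $t\circ f-t$ is now bounded.

All these assumptions are symmetric in $f$ and $f^{-1}$.

### The order

Let $Y$ be a connected cover of $M$. A piecewise $C^1$ path in $Y$ is *positive* if its one-sided velocities all have positive $E^u$-component. Write $x\prec y$ if there is a positive path from $x$ to $y$.

This relation is transitive, and it is preserved by deck transformations and by lifts of $f^{\pm1}$. It is open in $Y\times Y$: the two ends of a positive path can be made straight in charts and then moved slightly. By (Q2), after rounding corners, **no point of $X$ satisfies $x\prec x$.**

Let $\phi_r$ be the unit-speed flow along the oriented unstable leaves. Then $x\prec\phi_rx$ for $r>0$. By openness and compactness of $M$, there is $\delta>0$ such that, in every cover,
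$$d(x,y)<\delta\quad\Longrightarrow\quad \phi_{-1}x\prec y\prec\phi_1x. \tag{1}$$
It follows that
$$d(x,\phi_rx)\ge\delta\qquad\text{for } x\in X,\ r\ge1. \tag{2}$$
In particular, unstable leaves are properly embedded in $X$.

An *upper set* is an open set $V\subset Y$ such that $x\in V$ and $x\prec y$ imply $y\in V$. The *future* $\{y:x\prec y\}$ of a point is an example.

**Lemma 1.** *The boundary of an upper set is a properly embedded $C^1$ surface tangent to $E^{cs}$. Every such surface is a union of stable leaves.*

*Proof.* Let $p\in\partial V$. Since $\prec$ is open, $p\prec y$ implies $y\in V$, and $y\prec p$ implies $y\notin\overline V$. In particular, no two points of $\partial V$ are related.

Take coordinates $(a,z)\in\mathbb R^2\times\mathbb R$ centered at $p$, with $E^{cs}(p)$ horizontal and its positive side upward. For each $\varepsilon>0$, all straight segments close enough to $p$ with $\Delta z>\varepsilon|\Delta a|$ are positive. Points just above $p$ lie in $V$, and points just below lie outside $\overline V$. So each nearby vertical segment meets $\partial V$ exactly once.

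Thus $\partial V$ is locally a graph, with Lipschitz constant tending to $0$ at $p$. It is therefore differentiable at $p$, with tangent plane $E^{cs}(p)$. As $p$ is arbitrary and $E^{cs}$ is continuous, it is $C^1$.

The last assertion follows from Peano's existence theorem on the surface and from (Q1). ∎

## 3. Any two points are joined by a positive path

We first check that the hypothesis on tori passes to finite covers. The point is that an embedded torus might project to a merely immersed one. This can also be excluded by [H3, Theorem 2.7]; we give a direct argument.

**Lemma 2.** *No finite cover of $M$ contains an embedded closed surface that is tangent to $E^{cs}$ and periodic under a lift of an iterate of $f$.*

*Proof.* Suppose $T$ is one. Passing to a further cover, a component and an iterate, we may assume that the cover is normal over $M_0$, that $f$ commutes with its deck group, and that $T$ is connected and invariant. We show that any deck translate $T'$ meeting $T$ equals $T$. Then $T$ projects to an embedded periodic surface in $M_0$. This is a torus by (Q1) and (Q4), contrary to the hypothesis.

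An unstable leaf meets $T$ at most once. Otherwise backward iteration would give arbitrarily short unstable arcs with both ends on $T$. The same holds for $T'$. Let $U\subset T$ be the open set of points $x$ such that $\phi_{r(x)}x\in T'$ for some $r(x)$. The function $r$ is continuous, and $|r(fx)|\ge3|r(x)|$. If $U=T$, then $r$ is bounded, hence zero, and $T=T'$.

Otherwise take $p\in T\setminus U$. The set $K=T\cap T'\subset U$ is a nonempty closed union of stable leaves. By (Q4), each component of $T\setminus K$ or $T'\setminus K$ is the suspension of a wandering interval, and so is an open disc. The component containing $p$ meets $T\setminus U$ in a compact set. It therefore contains a closed disc $D$ with $p$ in its interior and $\partial D\subset U$.

Slide $\partial D$ along unstable leaves to $T'$. The resulting loop avoids $K$, since these leaves meet $T$ only once. So it is null-homotopic in $T'$. The disc $D$, the annulus swept out, and the null-homotopy form a singular sphere that meets the unstable leaf of $p$ exactly once, transversally.

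Lifting to $X\cong\mathbb R^3$, we obtain a sphere with intersection number $\pm1$ with a properly embedded line. This is impossible. ∎

Call a cover $Y$ *taut* if $x\prec y$ for all $x,y\in Y$.

**Lemma 3.** *Let $Y$ be taut, let $Y'\to Y$ be a connected normal cover with deck group $\Gamma$, and let $o\in Y'$.*

*(a) For each compact $D\subset Y'$ there is a finite set $\Sigma\subset\Gamma$ such that, for all $g\in\Gamma$ and $x\in gD$, we have $gao\prec x\prec gbo$ for some $a,b\in\Sigma$.*

*(b) The semigroup $P_o=\{g\in\Gamma:o\prec go\}$ generates $\Gamma$ as a group.*

*Proof.* By path lifting, each $x$ satisfies $ao\prec x\prec bo$ for some $a,b\in\Gamma$. This is an open condition on $x$, which gives (a).

The futures of the points $go$ form an open cover of $Y'$. Suppose the futures of $go$ and $g'o$ share a point $x$, and choose $b$ with $x\prec bo$. Then $g^{-1}b$ and $g'^{-1}b$ lie in $P_o$, so $g$ and $g'$ lie in the same coset of $\langle P_o\rangle$. Since $Y'$ is connected, there is only one coset. ∎

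**Proposition 4.** *The manifold $M$ is taut. So is any infinite cyclic cover of $M$ on which a lift of $f$ commutes with the deck group.*

The use of backward contraction below is related to arguments in [RRU, H3].

*Proof.* We treat $Y=M$ first and then the cyclic cover. Suppose $Y$ is not taut. Then there is a *proper* upper set $V$, meaning $V\ne\emptyset,Y$. Let $Z\subset Y$ be the preimage of a finite subset of $M$ whose open $\delta$-balls cover $M$.

*Claim. Proper upper sets have compact boundary. Up to deck transformations, their intersections with $Z$ take only finitely many values.*

For $Y=M$ this is obvious. For the cyclic cover we may use that $M$ is taut. By Lemma 3(b), the semigroup $P_o\subset\mathbb Z$ contains two consecutive integers. So for a suitable generator $\tau$ of the deck group, $o\prec\tau^jo$ for all large $j$.

Choose a continuous $t:Y\to\mathbb R$ with $t\circ\tau=t+1$. By Lemma 3(a), there is $C$ such that $t(y)\ge t(x)+C$ implies $x\prec y$. Hence, for any proper upper set $V$, the number $a=\inf_Vt$ is finite and
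$$\{t>a+C\}\subset V\subset\{t\ge a\}.$$
This proves the claim.

Call upper sets $V_1,V_2$ *$\varepsilon$-close* if $\phi_\varepsilon V_1\subset V_2$ and $\phi_\varepsilon V_2\subset V_1$. We need three facts.

- If $V_1\cap Z=V_2\cap Z$, they are $2$-close. Indeed, by (1), for each $x$ there is $z\in Z$ with $x\prec z\prec\phi_2x$.
- If $fV_1$ and $fV_2$ are $\varepsilon$-close, then $V_1$ and $V_2$ are $\varepsilon/3$-close.
- Upper sets that are $\varepsilon$-close for arbitrarily small $\varepsilon$ are equal, because they are open.

Let $m$ be the number of values in the claim. For each $n\ge0$, two of the sets $f^nV,\dots,f^{n+m}V$ are $2$-close up to a deck transformation. So there are $0\le i<j\le m$ and a deck transformation $\gamma$ such that $f^jV$ and $\gamma f^iV$ are $2\cdot3^{-n}$-close.

Only finitely many triples $(i,j,\gamma)$ can occur; in the cyclic case, compare the values of $\inf t$. One triple therefore occurs for infinitely many $n$, and for it $f^{j-i}V=\gamma V$.

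By Lemma 1, $\partial V$ is a nonempty closed surface tangent to $E^{cs}$. It embeds in $M$ if $Y=M$, and in a large finite cyclic cover of $M$ otherwise. Its image is periodic, contradicting Lemma 2. ∎

## 4. A coarsely monotone linear function

By Proposition 4, $N\backslash X$ is taut in both cases. For $x\in X$ put $P_x=\{g\in N:x\prec gx\}$. This semigroup generates $N$ and does not contain the identity.

**Lemma 5.** *There is a nonzero homomorphism $\ell:N\to\mathbb R$ that is nonnegative on every $P_x$. It can be chosen to be an eigenvector, with positive eigenvalue, of $f_*$ in case (Nil) and of $A$ in case (Sol).*

*Proof.* Let $\mathcal K$ be the closed convex cone of homomorphisms that are nonnegative on $P_x$. It contains no line, because $P_x$ generates $N$.

The cone does not depend on $x$. Given $y$, choose $a,b\in N$ with $x\prec ay$ and $y\prec bx$. If $g\in P_y$, then $ag^nb\in P_x$ for all $n\ge1$. Hence $\ell(g)\ge0$ for every $\ell\in\mathcal K$. Since $P_{\theta x}=\theta P_x\theta^{-1}$ for $\theta=f$ and for $\theta\in G$, the cone is invariant under $f_*$, and under $A$ in case (Sol).

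Suppose $\mathcal K=\{0\}$. Let $\mathbb Z^q$ denote $N$ if $N$ is abelian, and $N$ modulo its center otherwise. The image of $P_x$ in $\mathbb Z^q$ then spans $\mathbb R^q$ as a convex cone. So every nonzero integer vector is a nonnegative rational combination of elements of this image, and has a positive multiple in it. If $N$ is abelian, it follows that $P_x$ contains the identity, a contradiction.

In the Heisenberg case we obtain $a,b,a',b'\in P_x$ such that $aa'$ and $bb'$ are central and $[a,b]\ne1$. Put $z=aa'bb'$. Then $P_x$ contains
$$a^nb^na'^nb'^n=[a,b]^{n^2}z^n\qquad\text{and}\qquad b^na^nb'^na'^n=[a,b]^{-n^2}z^n.$$
For large $n$ these have opposite signs in the infinite cyclic center. Again $P_x$ contains the identity.

Hence $\mathcal K\neq\{0\}$. Brouwer's theorem, applied to the set of rays in $\mathcal K$, gives the eigenvector. ∎

Extend $\ell$ to $u:X\to\mathbb R$, as a Lie group homomorphism in case (Nil) and as a linear function of $v$ in case (Sol). Then $u(gx)=u(x)+\ell(g)$ for $g\in N$. If $Q\subset X$ has compact image in $N\backslash X$, there is a constant $C_Q$ such that
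$$x,y\in Q,\quad x\prec y\quad\Longrightarrow\quad u(x)\le u(y)+C_Q. \tag{3}$$
To see this, take a compact $D$ with $Q\subset ND$, and let $x\in gD$ and $y\in g'D$. Lemma 3(a) gives $gao\prec x\prec y\prec g'bo$ with $a,b$ in a fixed finite set. Hence $\ell(ga)\le\ell(g'b)$, which implies (3).

Call $H:X\to\mathbb R$ *monotone* if $x\prec y$ implies $H(x)\le H(y)$, and *strictly monotone* if it implies $H(x)<H(y)$. Since $\prec$ is open, a monotone function is strictly monotone unless it is constant on some unstable arc.

**Lemma 6.** *Suppose $\ell$ is injective. Let $H$ be monotone, with $H(gx)=H(x)+\ell(g)$ for $g\in N$, and with $H\circ f$ a constant multiple of $H$. Then $H$ is strictly monotone.*

*Proof.* Suppose $H$ is constant on an unstable arc $J$, and hence on each $f^nJ$. Mark points $x_0,\dots,x_{m+1}$ at unit spacing along $f^nJ$, with $m$ growing exponentially in $n$.

Suppose $d(x_i,gx_j)<\delta$, with $g\in N$ and $1\le i,j\le m$. By (1), $x_{i-1}\prec gx_j\prec x_{i+1}$. Hence $\ell(g)=0$, so $g=1$, and $i=j$ by (2). Thus $x_1,\dots,x_m$ are $\delta$-separated in $N\backslash X$.

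In case (Nil) this space is compact. In case (Sol), $|t|=O(n)$ on $f^nJ$, so the points lie in $O(n)$ translates of a fixed compact subset of $N\backslash X$. In both cases $m=O(n)$, a contradiction. ∎

The next two sections prove the following statement.

**Proposition 7.** *There are a lift $F:X\to X$ of one of the three models on $M$, a map $\Pi_0=(u,s):X\to\mathbb R^2$ whose fibers are the center leaves of $F$, and a continuous map $\Pi=(H,S):X\to\mathbb R^2$, with these properties.*

*(i) $H$ is strictly monotone and maps each unstable leaf onto $\mathbb R$. The function $S$ has the same properties with respect to $f^{-1}$.*

*(ii) There are invertible affine maps $L$ and $\rho_g$ $(g\in G)$ of $\mathbb R^2$, acting on each coordinate separately, such that*
$$\Pi g=\rho_g\Pi,\qquad \Pi_0g=\rho_g\Pi_0,\qquad \Pi f=L\Pi,\qquad \Pi_0F=L\Pi_0 .$$

## 5. Proposition 7 in case (Sol)

Replacing $(A,t)$ by $(A^{-1},-t)$ if necessary, assume that $u\circ A=\lambda u$ with $\lambda>1$. Then $u\circ g=\alpha_g\circ u$ for $g\in G$, where $\alpha_g$ is an affine map of $\mathbb R$ with slope $\lambda^{-t(g)}$. The eigenlines of $A$ are irrational, so $\ell$ is injective.

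**Step 1: the function $H$.** Define
$$H(x)=\lim_{R\to+\infty}\ \inf\{u(y):x\prec y,\ t(y)\ge R\}.$$

We check that $H(x)$ is finite. Since $N\backslash X$ is taut, there are $a,b\in G$ with $t(a)=t(b)=1$ and $ax\prec x\prec bx$. Both $\alpha_a$ and $\alpha_b$ are increasing contractions. Taking $y=b^nx$ shows that $H(x)$ is at most the fixed point of $\alpha_b$.

For the lower bound, let $x\prec y$ and $n=\lfloor t(y)-t(x)\rfloor\ge1$. Then $a^nx\prec y$, so $x\prec a^{-n}y$. The last two points lie in the slab $Q=\{t(x)\le t\le t(x)+1\}$. By (3),
$$u(y)\ge\alpha_a^n\big(u(x)-C_Q\big).$$
So $H(x)$ is at least the fixed point of $\alpha_a$.

By its definition, $H$ is monotone and satisfies $H\circ g=\alpha_g\circ H$. The function $\lambda^t(u\circ f-u)$ is continuous and $G$-invariant, hence bounded. So $u(fy)-u(y)\to0$ as $t(y)\to+\infty$. Since $f$ maps the future of $x$ onto that of $fx$, we obtain
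$$H\circ f=H.$$
By Lemma 6, $H$ is strictly monotone.

**Step 2: orbits drift upward.** We claim that
$$t(f^nx)-t(x)\to+\infty\quad\text{as } n\to+\infty,\text{ uniformly in }x. \tag{4}$$
This drift is also central in [HP2]. Here we deduce it from close returns, in the spirit of Fried's criterion for cross sections [Fri].

Put $m_r(x)=H(\phi_rx)-H(\phi_{-r}x)$. Choose $\eta>0$ so that $d(x,y)<\eta$ implies both $|t(x)-t(y)|<\frac12$ and $d(\phi_{\pm2}x,\phi_{\pm2}y)<\delta$. Suppose $d(f^nx,gx)<\eta$, with $n\ge1$ and $g\in G$. Then
$$m_1(x)\ \ge\ m_3(f^nx)\ \ge\ m_2(gx)\ =\ \lambda^{-t(g)}m_2(x)\ >\ \lambda^{-t(g)}m_1(x)\ >\ 0 .$$
The first inequality holds because $f$ preserves $H$ and expands unstable arcs by at least $3$. The second follows from (1), and the last two from strict monotonicity. Hence $t(g)\ge1$, and $t(f^nx)>t(x)+\frac12$.

Partition $M$ into $k$ cells of diameter less than $\eta$, and let $C=\sup|t\circ f-t|$. We have shown that every return of an orbit to a cell raises $t$ by at least $\frac12$.

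Any orbit segment can be traversed by jumping to its last visit to the current cell, taking one step, and repeating. This uses at most $k$ single steps, so no segment lowers $t$ by more than $kC$. Among $x,\dots,f^nx$, some cell is visited at least $n/k$ times. Splitting the segment at the first and last of these visits gives
$$t(f^nx)-t(x)\ge\tfrac12(n/k-1)-2kC .$$
This proves (4).

**Step 3: continuity and surjectivity.** By (1), $H$ is locally bounded. So the $G$-invariant function $\lambda^t(H-u)$ is bounded, and
$$|H(x)-u(f^nx)|=|(H-u)(f^nx)|\le C'\lambda^{-t(f^nx)}.$$
By (4), $H$ is the locally uniform limit of $u\circ f^n$. It is therefore continuous.

The functions $\lambda^t|H\circ\phi_{\pm1}-H|$ are now continuous, positive and $G$-invariant, so they are at least some $\kappa>0$. The points $f^n\phi_{\pm1}f^{-n}x$ lie on the unstable leaf of $x$, one on each side of $x$. Their $H$-values differ from $H(x)$ by at least $\kappa\lambda^{-t(f^{-n}x)}$, which tends to infinity by (4). So $H$ maps the leaf onto $\mathbb R$.

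**Step 4: the inverse map.** Lemma 5, applied to $f^{-1}$, gives an eigenfunctional $s$ of $A$. If its eigenvalue were $\lambda$, Steps 1 and 2 for $f^{-1}$ would give $t(f^{-n}x)\to+\infty$, contradicting (4). So its eigenvalue is $\lambda^{-1}$. Steps 1–3, applied to $f^{-1}$ and $-t$, now give $S$.

The functions $(u,s,t)$ are linear coordinates on $X$. Proposition 7 holds with $F(v,t)=(v,t+1)$ and $L$ the identity. ∎

## 6. Proposition 7 in case (Nil)

The automorphism $f_*$ of the lattice $G$ extends to an automorphism $\Phi$ of $X$. Then $f(x)=\Phi(x)b(x)$, where $b:X\to X$ is $G$-invariant and so bounded. Let $\pi:X\to\mathbb R^q$ be the abelianization, so $q=3$ or $q=2$. Let $B\in GL_q(\mathbb Z)$ be the map induced by $\Phi$.

The next lemma is the growth argument of [BI, Pa].

**Lemma 8.** *For an unstable arc $J$, the diameter of $\pi(f^nJ)$ is not bounded by a polynomial in $n$.*

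*Proof.* Suppose it is. Fix $x\in J$, and for $y\in J$ put $\xi_n=(f^nx)^{-1}f^ny$. Then
$$\xi_{n+1}=b(f^nx)^{-1}\,\Phi(\xi_n)\,b(f^ny).$$
In the Heisenberg case, $\Phi$ acts on the center by $\det B=\pm1$. So the central exponential coordinate $z_n$ of $\xi_n$ satisfies
$$|z_{n+1}|\le|z_n|+C(1+|\pi\xi_n|). \tag{5}$$
In either group, all coordinates of $\xi_n$ are thus polynomially bounded, uniformly in $y$. By left-invariance, the $\delta$-neighborhood of $f^nJ$ has polynomially bounded volume. But by (2) it contains exponentially many disjoint balls of radius $\delta/2$. ∎

**Step 1: the eigenvalue is not $1$.** We have $u\circ\Phi=\lambda u$ with $\lambda>0$. Since $\pi f-B\pi$ is bounded, Lemma 8 shows that $B$ has an eigenvalue of modulus greater than $1$. It then also has one of modulus less than $1$.

So if $\lambda=1$, it is a simple eigenvalue, and we can scale $\ell$ by a positive number so that $\ell(G)=\mathbb Z$. By Proposition 4, the cover $\ker\ell\backslash X$ is taut. Hence some $g\in P_x$ has $\ell(g)=-1$, contradicting Lemma 5.

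**Step 2: the functions $H$ and $S$.** Define
$$H=\lim\lambda^{-n}u\circ f^n,$$
with $n\to+\infty$ if $\lambda>1$ and $n\to-\infty$ if $\lambda<1$. The limit is uniform, because $u\circ f-\lambda u$ is bounded. We have $H\circ f=\lambda H$, and $H-u$ is continuous and $G$-invariant. In particular $H$ is uniformly continuous. Applying (3), with $Q=X$, to $f^nx\prec f^ny$ shows that $H$ is monotone.

Suppose $\lambda<1$. For $x,y$ on one unstable leaf,
$$H(y)-H(x)=\lambda^n\big(H(f^{-n}y)-H(f^{-n}x)\big)\to0\qquad(n\to+\infty). \tag{6}$$
So $H$ is constant on unstable leaves. By (1) it is locally constant, which is absurd since $\ell\ne0$. Therefore $\lambda>1$.

The same construction for $f^{-1}$ gives $s$ and $S$, with $s\circ\Phi=\mu s$, $S\circ f=\mu S$ and $0<\mu<1$. The computation (6) shows that $S$ is constant on the unstable leaves of $f$.

Since $f$ preserves orientation, $\det D\Phi=1$. So the third eigenvalue of $D\Phi$ is $\nu=1/(\lambda\mu)$. In the Heisenberg case $\lambda\mu=\det B=1$, and so $\nu=1$.

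**Step 3: strict monotonicity.** Suppose $\nu\ne1$. Then $X=\mathbb R^3$. The characteristic polynomial of $B$ has no root $\pm1$, so it is irreducible over $\mathbb Q$. Hence $\lambda,\mu,\nu$ are distinct, and the $B$-invariant subgroup $\ker\ell\subset\mathbb Z^3$ is trivial. Lemma 6 applies.

Suppose $\nu=1$, and that $H$ is constant on an unstable arc $J$. Then $H$ and $S$ are constant on $f^nJ$, so $u$ and $s$ have uniformly bounded oscillation there. If $q=3$, the third eigenfunctional $w$ of $B$ has $w\circ f-w$ bounded, so its oscillation on $f^nJ$ is $O(n)$. These functionals are coordinates on $\mathbb R^q$, and we contradict Lemma 8.

So $H$ is strictly monotone. By compactness, $H\circ\phi_1-H\ge\kappa$ for some $\kappa>0$. Thus $H$ maps each unstable leaf onto $\mathbb R$. The same argument applies to $S$.

**Step 4: the model.** We show that $\mu<\nu<\lambda$. Only the case $\nu\neq1$, with $X=\mathbb R^3$, needs proof.

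Let $g\in P_x$, and let $\gamma$ be a positive path from $x$ to $gx$. By domination, the tangent directions of $f^n\gamma$ converge uniformly to $E^u$. By Arzelà–Ascoli and (Q1), its subarcs of unit length become uniformly close to unit unstable arcs. So for large $n$, the function $H$ increases by at least $\kappa/2$ along each of them. Its total increase along $f^n\gamma$ is $\lambda^n\ell(g)$. Hence
$$|B^ng|\le\operatorname{length}(f^n\gamma)\le1+2\lambda^n\ell(g)/\kappa .$$
Since $P_x$ generates $\mathbb Z^3$, we get $\nu\le\lambda$. Symmetrically $\mu\le\nu$, and the three numbers are distinct.

Thus $F=\Phi$ is partially hyperbolic and coherent. Its center-stable and center-unstable leaves are the level sets of $u$ and $s$, so its center leaves are the fibers of $\Pi_0=(u,s)$.

If $\nu\ne1$, it induces a linear Anosov diffeomorphism of $\mathbb T^3$. If $\nu=1$, then $\ker\Pi_0$ is a rational line in $\mathbb R^3$ or the center of the Heisenberg group. In that case $\Pi_0$ induces a circle bundle $M\to\mathbb T^2$, and $F$ induces a skew product over a linear Anosov automorphism. Property (ii) holds with $L=\operatorname{diag}(\lambda,\mu)$ and with $\rho_g$ the translation by $\Pi_0(g)$. ∎

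## 7. Proof of the Theorem

**Coherence.** Since $H$ is continuous and strictly monotone, the level set $\{H=a\}$ is the boundary of the upper set $\{H>a\}$. By Lemma 1 it is a $C^1$ surface tangent to $E^{cs}$, and a union of stable leaves.

Take local coordinates $(x_1,x_2,x_3)$ in which the third direction is positive. The map $(x_1,x_2,H)$ is continuous and injective, so it is a foliation chart. The level sets of $H$ therefore form a foliation, which is invariant under $G$ and $f$ by (ii). Likewise the level sets of $S$ form an invariant foliation tangent to $E^{cu}$, and they are unions of unstable leaves.

So $f$ is dynamically coherent, and its center leaves in $X$ are the components of the fibers of $\Pi$.

**The fibers of $\Pi$ are lines.** Given $(a,b)\in\mathbb R^2$ and $x\in\Pi^{-1}(0)$, slide $x$ along its stable leaf until $S=b$. Then slide along the unstable leaf until $H=a$. By (i), this defines a homeomorphism
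$$\Theta:\mathbb R^2\times\Pi^{-1}(0)\to X,\qquad \Pi\,\Theta(v,x)=v,$$
whose inverse slides back in the reverse order. The 1-manifold $\Pi^{-1}(0)$ is thus connected and simply connected. So every fiber of $\Pi$ is a single center leaf, a properly embedded line.

Let $c_r$ be the unit-speed flow along these oriented lines. It commutes with $G$. It is continuous, because a limit of unit-speed center arcs lying in fibers is again such an arc.

Fix $x_0\in\Pi^{-1}(0)$. The map $(v,r)\mapsto c_r\Theta(v,x_0)$ is a continuous bijection $\mathbb R^3\to X$, hence a homeomorphism by invariance of domain. In these coordinates $c_r$ is a translation. Since $G$ acts cocompactly, it follows that
$$d(x,c_rx)\to\infty\quad\text{as } r\to\infty,\text{ uniformly in }x. \tag{7}$$

**The leaf conjugacy.** The fibers of $\Pi_0$ are the orbits of a free flow $\psi_r$ that commutes with $G$. In case (Sol) it is translation in $t$. In case (Nil) it is right multiplication by the one-parameter group $\ker\Pi_0$.

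There is a continuous map $h_0:X\to X$ that commutes with $G$ and satisfies $\Pi_0h_0=\Pi$.

- In case (Sol), take $h_0=(H,S,t)$ in the coordinates $(u,s,t)$.
- In case (Nil), take $h_0(x)=x\cdot\sigma(\Pi x-\Pi_0x)$, where $\sigma$ is a continuous right inverse of the homomorphism $\Pi_0$.

It remains to make $h_0$ injective along center leaves. Define a continuous function $a(x,r)$, invariant under $G$, by
$$h_0(c_rx)=\psi_{a(x,r)}h_0(x).$$
It satisfies $a(x,r+r')=a(x,r)+a(c_rx,r')$.

The map $h_0$ is a bounded distance from the identity. So by (7) there is $R>0$ with $a(x,R)\ne0$ for all $x$. Since $M$ is compact and connected, $a(\cdot,R)$ has constant sign and is bounded away from $0$. Put
$$\beta_x(r)=\frac1R\int_r^{r+R}a(x,r')\,dr',\qquad h(x)=\psi_{\beta_x(0)}h_0(x).$$
Then
$$h(c_rx)=\psi_{\beta_x(r)}h_0(x),\qquad \beta_x'(r)=a(c_rx,R)/R .$$
So $\beta_x$ is a homeomorphism of $\mathbb R$, and $h$ maps each fiber $\Pi^{-1}(v)$ bijectively onto $\Pi_0^{-1}(v)$.

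Thus $h$ is a continuous bijection of $X$ that commutes with $G$. It descends to a continuous bijection of the compact manifold $M$, which is a homeomorphism. Finally, for each center leaf $W=\Pi^{-1}(v)$, property (ii) gives
$$h(fW)=\Pi_0^{-1}(Lv)=F(hW).$$
This proves the Theorem. ∎

## 8. Two complements

The same method recovers two further statements of [HP2]. Neither was used above.

**The conclusion also holds for every coherent $f_0$, even if it has periodic tori.** Here, as in [HP2], we quote the theorem of [RRU] that the center-stable and center-unstable foliations of a coherent diffeomorphism of a closed 3-manifold have no compact leaves.

Let $\mathcal W$ be the center-stable foliation. Enlarge $\prec$ by allowing paths in leaves of $\mathcal W$ to be concatenated with one or more positive paths. The new relation is still open, transitive and invariant. By Novikov's theorem each lifted leaf is a plane separating $X$, and positive paths cross it in one direction only. So $x\prec x$ is still impossible in $X$.

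Upper sets are now unions of leaves. The compact boundary in Proposition 4 would give a compact leaf, so [RRU] replaces Lemma 2. Do the same for $E^{cu}$. The rest of the proof is unchanged. The level sets of $H$ and $S$ are unions of leaves of the given foliations, so the construction recovers those foliations.

**Under the hypotheses of the Theorem, $f_0$ itself is coherent, with unique invariant foliations** (Theorem A of [HP2]). The equality $H(x)=H(y)$ is equivalent to the following condition as $n\to+\infty$:
$$d(f^nx,f^ny)=o(\lambda^n)\ \text{ in case (Nil)},\qquad d(f^nx,f^ny)=O(1)\ \text{ in case (Sol)}. \tag{8}$$

In case (Nil), $\lambda$ is the spectral radius of $B$. The $u$-coordinates of $f^nx$ and $f^ny$ differ by $\lambda^n(H(x)-H(y))+O(1)$. When $H(x)=H(y)$, the other coordinates of $(f^nx)^{-1}f^ny$ are $O(n+\nu^n)$; in the Heisenberg case use (5). This gives the equivalence.

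In case (Sol), bounded distance implies that $\lambda^{t(f^nx)}|H(x)-H(y)|$ is bounded, so $H(x)=H(y)$ by (4). Conversely, if $H(x)=H(y)$, the two points are joined by a stable arc and a center arc. On each center leaf $f$ acts without fixed points and with bounded displacement. So the center arc lies between $f^{-k}y$ and $f^ky$ for some $k$, and its iterates have bounded length.

Condition (8) can be measured in a metric lifted from $M_0$. It is then visibly invariant under $\pi_1M_0$ and under lifts of $f_0$. So our foliation descends to an $f_0$-invariant foliation of $M_0$. Any other invariant foliation tangent to $E^{cs}$ is, by the first complement, also described by (8), and so coincides with ours. The same holds for $E^{cu}$.
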